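\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\mathcal{E}^n}
\newcommand{\ten}{\otimes}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Sq}{\operatorname{Sq}}

\title{Operations for cosimplicial iterated loop spaces via cup-$i$ products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hackney constructed Dyer--Lashof and Browder operations in the mod 2 homology spectral sequence of a cosimplicial $E_{n+1}$-space by computing the spectral sequences of universal examples. We obtain the same operations from one chain-level formula and one filtration estimate. The formula also gives a short proof of convergence, and it shows that in one range the top operation needs a larger target in order to be defined without choices.
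\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 1$ and an $E_{n+1}$ operad $\C$. A cosimplicial space $X$ has a mod 2 homology spectral sequence with $E^2_{-s,t}=\pi^sH_t(X;\mathbb{Z}/2)$. We give a short proof of the following theorem, the main result of Hackney's paper \cite{H3}, where it is stated for $n\geq2$.

\begin{theorem}\label{T:main}
Let $X$ be a cosimplicial $\C$-space and let $r\geq2$. The spectral sequence of $X$ carries operations
\begin{align*}
Q^m&\colon E^r_{-s,t}\to E^r_{-s,m+t}, & t&\leq m\leq t-s+n,\\
Q^m&\colon E^r_{-s,t}\to E^w_{m-s-t,2t}, & t-s&\leq m\leq \min(t,t-s+n),\\
\lambda_n&\colon E^r_{-s,t}\ten E^r_{-s',t'}\to E^r_{-s-s',t+t'+n},
\end{align*}
where $w=r$ if $m=t-s$, and $w=\min(2r-2,\,r+t-m)$ otherwise. Each $Q^m$ is additive, except that for $s=0$ the top operation satisfies
\[ Q^{t+n}(x+y)=Q^{t+n}(x)+Q^{t+n}(y)+\lambda_n(x,y). \]
\end{theorem}

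Vertical operations in Eilenberg--Moore spectral sequences go back to Ligaard and Madsen \cite{LM} and Bahri \cite{Ba}. The case $n=\infty$ of Theorem~\ref{T:main} is due to Turner \cite{T} and was reproved in \cite{H1}. Hackney's proof for finite $n$ builds on \cite{H1}. It computes $E^1$, $E^2$ and many of the higher differentials for the extended squares of the Bousfield--Kan universal examples.

We return instead to the older method of Singer \cite{Si}, Dwyer \cite{D} and Turner, which is to estimate the filtration of the chain-level formulas of Steenrod \cite{St} and May \cite{M}. For $n=\infty$ our argument should be regarded as a variant of theirs. What we add is the treatment of the top operation. An $E_{n+1}$ structure provides products $*_0,\dots,*_n$, but on the total complex there is one more product, $*_{n+1}$. Its boundary formula fails by exactly the Browder operation, represented in the correct filtration. With this product in hand, the theorem follows from two identities and some inequalities. The proof occupies Sections~\ref{S:products}--\ref{S:def} and computes no spectral sequence.

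Zero maps would satisfy Theorem~\ref{T:main}, so we also identify our operations. They coincide with Hackney's (Proposition~\ref{P:same}), and they converge to the usual operations on $H_*(\Tot X)$ (Theorem~\ref{T:conv}). The latter gives a short proof of the internal convergence theorems of \cite{H2,H3}.

One qualification is needed. Call $Q^m$ \emph{exceptional} if
\[ m=t-s+n,\qquad s>2n,\qquad r>n+2. \]
All other operations are natural maps with the targets stated above. An exceptional operation is a natural homomorphism to the larger group
\[ \bar E^w=E^2/(\text{classes hit by } d^2,\dots,d^{w-1})\ \supset\ E^w. \]
In Section~\ref{S:top} we show that it can support a nonzero $d^{r+n}$, with $r+n<w$, so that its values need not lie in $E^w$. The same is then true of the operation defined in \cite{H3}; the differentials computed in \cite[\S4]{H3} stop one degree short of this case. To obtain Theorem~\ref{T:main} literally in this range, we compose with a linear retraction $\bar E^w\to E^w$. This changes no value that already lies in $E^w$, but it involves a choice, and $\bar E^w$ is the better target.

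\subsection{Notation and conventions}

We work over $\K=\mathbb{Z}/2$, and $\pi=\{1,\sigma\}$ acts on squares by exchanging the factors. Spaces are simplicial sets; for topological spaces, apply the singular functor. We write $S_*$ for normalized chains and $\nabla$ for the shuffle map, which is associative and commutative. For a graded map $G$ of complexes, $\partial G=dG+Gd$.

Let $\Delta^p_*=S_*(\Delta^p)$. Its basis is the set of faces of the $p$-simplex, and $[p]$ denotes the top face. A family of maps indexed by $p$ is \emph{natural} if it commutes with the cofaces. For a cosimplicial chain complex $Y$, let $TY$ be the complex of natural graded maps $x\colon\Delta^\bullet_*\to Y^\bullet$, with differential $\partial$. Such a map is freely determined by its values $x[p]\in Y^p$, so $TY$ is the product total complex of $Y$. Let $F^s$ consist of the maps that vanish on faces of dimension less than $s$; thus $F^s=TY$ for $s\leq0$.

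The conormalized total complex used in \cite{B,H3} is a filtered direct summand of $TY$, and both have $E^2=\pi^*H_*Y$. They therefore have the same spectral sequence from $E^2$ on. For a cosimplicial space we take $Y=S_*X$.

Put
\[ Z^r_s=\{x\in F^s\mid \partial x\in F^{s+r}\},\qquad N^r_s=F^{s+1}+\partial F^{s-r+1}. \]
The column $E^r_{-s}$ is the image of $Z^r_s$ in $TY/N^r_s$, and $E^r_{-s,t}$ is its part of total degree $t-s$. The column $\bar E^r_{-s}$ is the image of $Z^2_s$ in the same quotient.

\subsection{External operations}

Let $V$ be the cellular chain complex of $S^n$ with the antipodal action. It is $\K\pi$-free on $e_0,\dots,e_n$, with $de_j=(1+\sigma)e_{j-1}$. Put $\e Y=V\ten_\pi(Y\ten Y)$. Since $\C(2)\simeq S^n$ equivariantly, we may fix an equivariant chain equivalence $V\to S_*\C(2)$. Together with $\nabla$, it gives every $\C$-space $Z$ a natural map
\[ \theta\colon \e S_*Z\to S_*Z. \]
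On cycles $z,z'$ of $Z$, the classical product, Dyer--Lashof operation $Q^{|z|+i}$ and Browder operation are represented by
\[ \theta(e_0\ten z\ten z'),\qquad \theta(e_i\ten z\ten z),\qquad \theta((1+\sigma)e_n\ten z\ten z'). \]
Following \cite{H3}, we construct \emph{external} operations from the spectral sequence of any $Y$ to that of $\e Y$. Theorem~\ref{T:main} follows on taking $Y=S_*X$ and applying $\theta$.

\section{Products on the total complex}\label{S:products}

We begin with Steenrod's cup-$k$ coproducts \cite{St}.

\begin{lemma}\label{L:cup}
There are natural maps $D_k\colon\Delta^\bullet_*\to\Delta^\bullet_*\ten\Delta^\bullet_*$ of degree $k\geq0$ such that $D_0$ is the Alexander--Whitney map and $\partial D_k=(1+\sigma)D_{k-1}$ for $k\geq1$.
\end{lemma}

\begin{proof}
Define $D_k[p]$ by induction on $k$ and then on $p$. By the inductive hypothesis, $D_kd[p]+(1+\sigma)D_{k-1}[p]$ is a cycle of degree $p+k-1$ in $\Delta^p_*\ten\Delta^p_*$. If this degree is zero, the cycle is zero. Otherwise it bounds, because simplices are contractible. Let $D_k[p]$ be a chain with this boundary.
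\end{proof}

For $i\leq n+1$, define natural maps $\Delta^\bullet_*\to V\ten\Delta^\bullet_*\ten\Delta^\bullet_*$ by
\[ G_i=\sum_{\substack{j+k=i\\ 0\leq j\leq n,\ k\geq0}}\sigma^ke_j\ten D_k,\qquad\qquad L=(1+\sigma)e_n\ten D_0. \]
Then $\partial L=0$, and $G_i=0$ for $i<0$. With $\pi$ acting diagonally and $\delta$ the Kronecker symbol, we claim that
\begin{equation}\label{E:G}
\partial G_i=(1+\sigma)G_{i-1}+\delta_{i,n+1}L.
\end{equation}
Indeed, collect the terms of $\partial G_i$ according to the pairs $(j,k)$ with $j+k=i-1$. Such a pair contributes
\[ (1+\sigma)e_j\ten D_k+\sigma^{k+1}e_j\ten(1+\sigma)D_k=(1+\sigma)(\sigma^ke_j\ten D_k). \]
The one exception is the pair $(n,0)$. Its first summand, which is $L$, is missing because there is no $e_{n+1}$. This proves \eqref{E:G}.

For $x,y\in TY$, define elements of $T\e Y$ by
\[ x*_iy=(1\ten x\ten y)\circ G_i,\qquad\qquad \lambda(x,y)=(1\ten x\ten y)\circ L, \]
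followed in each case by the projection to $\pi$-coinvariants.

\begin{proposition}\label{P:products}
The pairing $\lambda$ is a chain map of degree $n$. For $i\leq n+1$ the pairing $*_i$ has degree $i$, and
\begin{equation}\label{E:boundary}
\partial(x*_iy)=\partial x*_iy+x*_i\partial y+x*_{i-1}y+y*_{i-1}x+\delta_{i,n+1}\lambda(x,y).
\end{equation}
For all integers $p$ and $q$,
\begin{equation}\label{E:filt}
F^p*_iF^q\subset F^{\max(p,\,q,\,p+q-i)},\qquad\qquad \lambda(F^p,F^q)\subset F^{p+q}.
\end{equation}
\end{proposition}

\begin{proof}
In the coinvariants, $(1\ten x\ten y)\circ\sigma=1\ten y\ten x$. The first two assertions therefore follow from $\partial L=0$ and \eqref{E:G}.

The chain $G_i[l]$ is a sum of terms $v\ten U\ten U'$, where $U$ and $U'$ are faces of $[l]$ with $\dim U+\dim U'\leq l+i$. If $x\in F^p$ and $y\in F^q$, such a term contributes to $x*_iy$ only when $\dim U\geq p$ and $\dim U'\geq q$. This forces $l\geq p$, $l\geq q$ and $l\geq p+q-i$. For the terms of $L[l]$ we have $\dim U+\dim U'=l$, which forces $l\geq p+q$.
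\end{proof}

\section{Additivity and the Browder operation}\label{S:add}

Since $\lambda$ is a chain map that adds filtrations, it induces pairings
\[ \lambda_n\colon E^r_{-s,t}(Y)\ten E^r_{-s',t'}(Y)\to E^r_{-s-s',t+t'+n}(\e Y). \]
This is the external Browder operation, defined just as in \cite[\S5]{H3}.

For the other operations we use May's formula \cite{M},
\[ q_i(x)=x*_ix+x*_{i+1}\partial x\qquad(-1\leq i\leq n). \]
It makes sense for $i=n$ because we have $*_{n+1}$. Expanding with \eqref{E:boundary} gives
\begin{align}
\partial q_i(x)&=\partial x*_{i+1}\partial x+\delta_{i,n}\lambda(x,\partial x),\label{E:dq}\\
q_i(x+y)+q_i(x)+q_i(y)&=\partial(x*_{i+1}y)+\partial x*_{i+1}y+y*_{i+1}\partial x+\delta_{i,n}\lambda(x,y).\label{E:sum}
\end{align}

From now on, fix $r\geq2$, $s\geq0$ and $0\leq i\leq n$, and put
\[ u=\max(s,2s-i),\qquad
w=\begin{cases} r & \text{if $i=0$ or $i\geq s$},\\ \min(2r-2,\,r+s-i)&\text{if $0<i<s$}.\end{cases} \]
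Note that $r\leq w\leq 2r-2$. Since $\max(s+r,\,2s+r-i-1)\geq u+1$, the estimate \eqref{E:filt} gives
\begin{equation}\label{E:cross}
F^s*_{i+1}F^{s+r}+F^{s+r}*_{i+1}F^s\subset F^{u+1}.
\end{equation}

\begin{proposition}[Additivity]\label{P:add}
Let $x,y\in Z^r_s$. Modulo $N^w_u$,
\[ q_i(x+y)+q_i(x)+q_i(y)\equiv\begin{cases}\lambda(x,y)&\text{if $s=0$ and $i=n$},\\ 0&\text{otherwise}.\end{cases} \]
\end{proposition}

\begin{proof}
Consider the right side of \eqref{E:sum}. The first term lies in $\partial F^{u-1}\subset N^w_u$. The next two lie in $F^{u+1}$ by \eqref{E:cross}. If $i=n$ and $s>0$, then $u<2s$, so $\lambda(x,y)\in F^{2s}\subset F^{u+1}$.
\end{proof}

\section{Definition of operations}\label{S:def}

We check that $q_i$ takes cycles to cycles and boundaries to boundaries. Call the case $i=n$, $w>r+n$ \emph{exceptional}. Equivalently $i=n$, $s>2n$ and $r>n+2$, as in the introduction.

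\begin{lemma}\label{L:cycles}
If $x\in Z^r_s$, then $q_i(x)\in Z^r_u$. Outside the exceptional case, $q_i(x)\in Z^w_u$.
\end{lemma}

\begin{proof}
We have $q_i(x)\in F^u$ by \eqref{E:filt} and \eqref{E:cross}. The first term of \eqref{E:dq} has filtration at least $\max(s+r,\,2s+2r-i-1)\geq u+w$. The second occurs only for $i=n$, and has filtration at least $2s+r$. If $n\geq s$, then $2s+r\geq s+r=u+w$. If $n<s$, then $2s+r=u+r+n$.
\end{proof}

\begin{lemma}\label{L:boundaries}
Put $s'=s-r+1$. If $a\in Z^r_s\cap F^{s+1}$ and $b\in Z^{r-1}_{s'}$, then $q_i(a)$ and $q_i(\partial b)$ lie in $N^w_u$.
\end{lemma}

\begin{proof}
We have $q_i(a)\in F^{u+1}$ by \eqref{E:filt} and \eqref{E:cross}. By \eqref{E:dq},
\[ q_i(\partial b)=\partial b*_i\partial b=\partial q_{i-1}(b), \]
so it suffices to show that $q_{i-1}(b)=b*_{i-1}b+b*_i\partial b$ lies in $F^{u-w+1}$. Here $b\in F^{s'}$ and $\partial b\in F^s\subset F^{s'+1}$.

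If $i=0$, only the second term is present, and its filtration is at least $s'+s=u-w+1$. If $i>0$, both terms have filtration at least $\max(s',\,2s'-i+1)$, and this number equals $u-w+1$.
\end{proof}

For $x\in Z^r_s$ of total degree $t-s$ and $m=t-s+i$, define
\[ Q^m[x]=[q_i(x)]\in\bar E^w_{-u}(\e Y). \]

\begin{proof}[Proof of Theorem~\ref{T:main}]
The class $[q_i(x)]$ is defined by Lemma~\ref{L:cycles}. Any other representative of $[x]\in E^r$ has the form $x+a+\partial b$, with $a$ and $b$ as in Lemma~\ref{L:boundaries}. By that lemma and Proposition~\ref{P:add},
\[ q_i(x+a+\partial b)\equiv q_i(x)\pmod{N^w_u}. \]
(When $s=0$ and $i=n$ we have $u=0$ and $w=r$, and the brackets that arise vanish in $E^r$ because $a$ and $\partial b$ do.) So $Q^m$ is well defined and natural in $Y$. Proposition~\ref{P:add} gives the statements about sums.

The chain $q_i(x)$ has total degree $t-s+m$. If $m\geq t$, then $i\geq s$, so $u=s$ and $w=r$, and the bidegree is $(-s,m+t)$. If $m\leq t$, then $u=s+t-m$, so the bidegree is $(m-s-t,2t)$. In this case $s-i=t-m$, so $w$ has the value given in the theorem.

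By Lemma~\ref{L:cycles}, $Q^m$ takes values in $E^w$ unless it is exceptional. Now take $Y=S_*X$ and apply $\theta$. In the exceptional case, where $Q^m$ is additive because $s>0$, compose also with a linear retraction $\bar E^w\to E^w$.
\end{proof}

The formula for $q_i$ does not involve $r$, so the maps $[x]\mapsto[q_i(x)]$ on different pages are compatible. Omitting all terms that contain $\lambda$ gives the case $n=\infty$.

Nothing below is needed for Theorem~\ref{T:main}. We first compare our external operations with those of \cite[\S4]{H3}. There, an $r$-cycle $y$ of bidegree $(-s,t)$ determines a map $\Theta_y\colon D_{rst}\to Y$ from a universal example, which takes a fundamental class $[\iota]$ to $[y]$. The group $E^2(\e D_{rst})$ has a unique nonzero class in the bidegree of $Q^m$, and $Q^m[y]$ is defined as the image of this class under $\e\Theta_y$.

\begin{proposition}\label{P:same}
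The two definitions agree.
\end{proposition}

\begin{proof}
By naturality, it suffices to show that $q_i(\iota)$ is nonzero in $E^2$. By naturality again, it suffices to find one $Y$ and one cycle $y$ of bidegree $(-s,t)$ with $q_i(y)$ nonzero in $E^2$.

Let $R$ be the cosimplicial commutative algebra of cochains on $(\mathbb{R}P^\infty)^s$, and let $y$ represent the product of the $s$ generators of its cohomology. Put $j=\max(0,i-s)$. Let $Y$ and $Y'$ be $R$ placed in chain degrees $t$ and $2t+j$ respectively. There is a map $\e Y\to Y'$ that sends $e_j\ten a\ten b$ to $ab$ and is zero in the other degrees. It takes $q_i(y)$ to the cup-$(i-j)$ square of $y$, which represents $\Sq^{s-i+j}[y]$. This class is nonzero because $0\leq s-i+j\leq s$.
\end{proof}

\section{Special case: the exceptional operation}\label{S:top}

Assume that $i=n$, $s>2n$ and $r>n+2$, so that $u=2s-n$. For $x\in Z^r_s$, the first term of \eqref{E:dq} lies in $F^{2s+r+1}$. Hence $q_n(x)\in Z^{r+n}_u$ and
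\begin{equation}\label{E:top}
\partial q_n(x)\equiv\lambda(x,\partial x)\pmod{F^{2s+r+1}}.
\end{equation}
In other words, $d^{r+n}Q^m[x]$ is represented by $\lambda_n([x],d^r[x])$. Differentials of this kind are familiar for filtered $E_k$-algebras; compare \cite[\S16]{GKR}. If $[x]$ survives to $E^{w-n}$, then \eqref{E:dq} shows that $Q^m[x]$ does lie in $E^w$. In general it does not.

\begin{proposition}\label{P:example}
There are a cosimplicial $\C$-space $X$ and a class $[x]\in E^r_{-s,s}$ such that $d^{r+n}[q_n(x)]\neq0$. Consequently $Q^n[x]\notin E^w$.
\end{proposition}

\begin{proof}
Let $K=\sk_{s+r-1}\Delta^\bullet/\sk_{s-1}\Delta^\bullet$ be the Bousfield--Kan example \cite{BK}, and let $D$ be its reduced chains. Let $X=\coprod_k\C(k)\times_{\Sigma_k}K^k$ be the free $\C$-space on $K$. In the composite
\[ \e D\to\e S_*K\to S_*(\C(2)\times_\pi K^2)\to S_*X, \]
the outer maps are split injections and the middle map is a levelwise quasi-isomorphism. The composite is thus injective on every page, and we may work in $\e D$.

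Let $x\in TD$ send a face to itself if its dimension lies in $[s,s+r-1]$, and to zero otherwise. Then $x\in Z^r_s$. The conormalization of $\Delta^\bullet_*$ in degree $p>0$ has as a basis $[p]$ and its $0$th face, and $d$ takes the first to the second. It follows that $H_*D$ consists of two cosimplicial modules, $M$ in degree $s$ and $M'$ in degree $s+r-1$. Their conormalizations are one-dimensional, spanned by $x[s]$ in degree $s$ and by $(\partial x)[s+r]$ in degree $s+r$. By the Eilenberg--Zilber theorem, $\pi^*(M\ten M)$ and $\pi^*(M\ten M')$ are spanned by the cross products, in degrees $2s$ and $2s+r$.

There is a natural isomorphism $H_*(\e D)\cong H_*(\e H_*D)$ \cite[Lemma 1.1]{M}. Let $\Gamma$ be the kernel of $1+\sigma$ on $M\ten M$. The map $a\mapsto a\ten a$ identifies $M$ with $\Gamma/\operatorname{im}(1+\sigma)$. Therefore, for $1\leq j\leq r+n-1$,
\[ H_{2s+j}(\e D)\cong\begin{cases} M& j<n,\\ \Gamma& j=n,\\ M\ten M'& j=r-1\text{ or }j=r+n-1,\\ 0&\text{otherwise}.\end{cases} \]
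Both $\lambda(x,\partial x)$ and $\lambda(\partial x,x)$ represent the nonzero class $c$ of $\pi^{2s+r}(M\ten M')$ in the row $j=r+n-1$. By \eqref{E:top}, it remains to show that $c$ is not hit by $d^k$ for $2\leq k<r+n$.

The source of such a differential is a subquotient of $\pi^{2s-n+j}H_{2s+j}(\e D)$, where $j=r+n-k$. By the list above, this group is zero unless $j=n$. In that case $k=r$ and the group is $\pi^{2s}\Gamma$.

The cokernel $M$ of $1+\sigma\colon M\ten M\to\Gamma$ has zero conormalization in degree $2s$. The conormalization of $M\ten M$ vanishes above degree $2s$, since that of $M$ vanishes above degree $s$. Hence $\pi^{2s}(M\ten M)\to\pi^{2s}\Gamma$ is onto, and $\pi^{2s}\Gamma$ is spanned by the class of $\lambda(x,x)$. But
\[ d^r[\lambda(x,x)]=[\lambda(\partial x,x)]+[\lambda(x,\partial x)]=c+c=0.\qedhere \]
\end{proof}

\section{Convergence of operations}\label{S:conv}

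Let $X$ be a cosimplicial $\C$-space. Then $Z=\Tot X$ is a $\C$-space under the pointwise action. In this section $*_i$, $\lambda$ and $q_i$ are understood to be followed by $\theta$.

The evaluation maps $\mathrm{ev}\colon Z\times\Delta^p\to X^p$ give Bousfield's chain map \cite[\S2]{B}
\[ \phi\colon S_*Z\to TS_*X,\qquad \phi(z)(a)=\mathrm{ev}_*\nabla(z\ten a), \]
which takes values in the conormalized summand. A class $[z]\in H_*Z$ has filtration at least $s$ if $\phi(z)$ is homologous to a cycle $x\in F^s$. We then say that $x$ \emph{detects} $[z]$. The abutment map sends $[z]$ to the class of $x$ in $E^\infty_{-s}$.

\begin{theorem}\label{T:conv}
Suppose that $x\in F^s$ and $x'\in F^{s'}$ detect $[z]$ and $[z']$. Then, for $0\leq i\leq n$, the classes
\[ Q^{|z|+i}[z],\qquad \lambda_n([z],[z']),\qquad [z][z'] \]
are detected by $q_i(x)\in F^u$, by $\lambda(x,x')\in F^{s+s'}$ and by $x*_0x'\in F^{s+s'}$, respectively.
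\end{theorem}

\begin{proof}
On cycles, the homology classes of $q_i(x)$, $\lambda(x,x')$ and $x*_0x'$ depend only on those of $x$ and $x'$. For $q_i$ this follows from \eqref{E:dq} and \eqref{E:sum}, and the other two pairings are chain maps. So we may replace $x$ and $x'$ by $\phi z$ and $\phi z'$.

Put $P^p=S_*(\Delta^p\times\Delta^p)$. Define a natural chain map $\Psi_{z,z'}\colon V\ten P^p\to S_*X^p$ by shuffling $v\ten z\ten z'\ten b$ into $S_*(\C(2)\times Z\times Z\times\Delta^p\times\Delta^p)$ and applying
\[ (c,f,g,a,a')\mapsto c\cdot(\mathrm{ev}(f,a),\mathrm{ev}(g,a')). \]
Then $\Psi_{z,z'}\circ\sigma=\Psi_{z',z}$. Let $\pi$ act trivially on $\Delta^p_*$, and define natural equivariant chain maps $h,h'\colon V\ten\Delta^p_*\to V\ten P^p$ by
\[ h(e_i\ten a)=e_i\ten\mathrm{diag}_*(a),\qquad h'(e_i\ten a)=(1\ten\nabla)G_i(a). \]
The second is a chain map by \eqref{E:G}. Since $\nabla$ is natural, associative and commutative,
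\[ \Psi_{z,z'}\,h(v\ten-)=\phi\,\theta(v\ten z\ten z'),\qquad \Psi_{z,z'}\,h'(e_i\ten-)=\phi z*_i\phi z'. \]

Let $V^i\subset V$ be the closed hemisphere spanned by $e_i$ and all cells of lower dimension. Both $h$ and $h'$ send $e_i\ten[p]$ into the acyclic complex $V^i\ten P^p$, and they agree on $e_0\ten[0]$. By induction on $i+p$, choose $J(e_i\ten[p])\in V^i\ten P^p$ with boundary $(h+h'+Jd)(e_i\ten[p])$. This defines a natural equivariant homotopy $J$ from $h$ to $h'$.

For $v\in V$, the element $\Psi_{z,z'}J(v\ten-)$ of $TS_*X$ has boundary
\[ \Psi_{z,z'}(h+h')(v\ten-)+\Psi_{z,z'}J(dv\ten-). \]
The last term vanishes if $dv=0$. It also vanishes if $z=z'$, because $dv\in(1+\sigma)V$. Taking $v=e_i$ and $z=z'$ proves the claim for $Q^{|z|+i}$, and taking $v=e_0$ proves it for the product. Taking $v=(1+\sigma)e_n$ shows that $\phi\,\theta(v\ten z\ten z')$ is homologous to $\phi z*_n\phi z'+\phi z'*_n\phi z$. By \eqref{E:boundary} with $i=n+1$, this is homologous to $\lambda(\phi z,\phi z')$.
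\end{proof}

\end{document}
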